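\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parag}[theorem]{}

\newcommand{\pf}{\noindent{\em Proof:}\ }
\newcommand{\eop}{\hfill $/\!/\!/$\medskip}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Mm}{\mathcal M}
\newcommand{\uHom}{\underline{Hom}}
\newcommand{\uG}{\underline{\Gamma}}
\newcommand{\re}[1]{\underline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
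\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Presentability and geometricity in higher nonabelian Hodge
theory: a shorter proof}

\begin{center}{\bf Table of Contents}\end{center}

\noindent{\bf 1. Introduction}\\
{\small Three questions and their answers; earlier work; plan.}

\noindent{\bf 2. Coefficients and domains}\\
{\small Vector sheaves; the realms; formal groupoids of smooth type.}

\noindent{\bf 3. Reduction to finite order}\\
{\small A formal groupoid may be replaced by a finite diagram of
projective schemes.}

\noindent{\bf 4. Cohomology of a flat projective scheme}\\
{\small Degree $1$; Mumford's complex over a ring of endomorphisms.}

\noindent{\bf 5. Geometric stacks of sections}\\
{\small Charts; linear stacks; a modification of the Postnikov tower.}

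\noindent{\bf 6. Presentability and geometricity results}\\
{\small The main theorem; its consequences for shapes; constant
coefficients.}

\section{Introduction}

Several formal groupoids are attached to a smooth projective variety $X$.
There is $X_{DR}$, whose arrows join infinitesimally near points, there is
its degeneration $X_{Dol}$, and there is the family $X_{Hod}$ connecting the
two; all have relative and logarithmic versions. Their cohomology gives de Rham
and Dolbeault cohomology, the Hodge filtration and the Gauss--Manin connection.
Simpson \cite{Simpson}(iv) makes these theories nonabelian in all degrees by
studying the stacks
$$
\uHom(\Ff/\Ee,T)\rightarrow \Ee .
$$
Here $\Ff\to\Ee$ is a projective morphism of smooth type between formal
groupoids, and $T$ is a connected $n$-stack whose $\pi_1$ is a flat linear
group scheme and whose higher homotopy sheaves are vector sheaves. His main
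results, in \S 10 of that paper, say that these stacks are locally very
presentable, and for suitable $T$ locally geometric.

We give a shorter proof of these results. There are three questions to settle:
\newline
(A) \ why does a formal groupoid, which is an object of infinite order,
contribute only a finite amount of data?
\newline
(B) \ why is the cohomology of a twisted form of a vector sheaf again a vector
sheaf?
\newline
(C) \ how does one obtain geometricity when the Postnikov stages of $T$ are not
geometric?

For (A), we show that if the groupoid has rank $r$, then maps to $T$ depend
only on the $r$-th infinitesimal neighborhood of the units in its nerve. So
$\Ff$ can be replaced, in all degrees at once, by a finite diagram of flat
projective schemes, and formal groupoids play no further role. This takes the
place of the de Rham complex and of the moduli of modules over rings of
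differential operators (\cite{Simpson}(iv), \S\S 8.3 and 10.4).

For (B), we observe that a vector sheaf over $\Spec A$ is encoded by one module
over a finite $A$-algebra $\Lambda=\End_A(M)$. A twisted form is then a
coherent sheaf with an action of $\Lambda$, and Mumford's argument for
cohomology and base change applies over $\Lambda$. The original proof
(loc.\ cit., \S 10.2) goes through a finite flat projection to $\mathbf P^d$,
approximation of trivializations, a boundedness theorem over artinian bases,
and an induction on $d$. None of these steps is needed.

For (C), the lowest homotopy sheaf of a simply connected geometric stack comes
from a coherent sheaf $Q$. We map the stack to a torsor under the
Eilenberg--MacLane stack of the {\em derived} pullback of $Q$. The fibers are
more highly connected and still have smooth charts. This avoids the Breen
calculations, representability of shapes, the very presentable suspension and
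the criterion by residually perfect complexes (loc.\ cit., \S\S 6.3--6.5 and
7.3).

In its simplest form the result reads as follows. Let $T$ be a connected
$n$-stack over a field of characteristic zero, with $\pi_1$ an affine algebraic
group and the higher $\pi_i$ finite dimensional vector spaces. Then for any
scheme $Z\to\Ee$, the stack $\uHom(\Ff\times_\Ee Z/Z,T)$ is locally geometric
and very presentable. The full statement, Theorem \ref{main}, allows $T$ to vary
over $Z$. It contains Theorems 10.3.1, 10.3.2, 10.3.3, 10.5.1, 10.5.2 and 10.6.1
of \cite{Simpson}(iv), of which 10.3.3 is given there with a sketch of proof.
It also contains the case of coefficients in the realm $\re{FG}$, which was
anticipated there but left aside.

\medskip

Much of the framework is Simpson's. From \cite{Simpson}(iv) we keep the
Postnikov induction, the filtration of the \v Cech--Alexander complex by the
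ideal of the units, the reduction from $G$ to $GL_a$, almost-geometric stacks,
and the idea of climbing a tower of linear stacks. The geometricity theorem
for constant coefficients is already treated in \cite{Simpson}(iii).
\v Cech--Alexander methods go back to Grothendieck, Berthelot \cite{Berthelot}
and Illusie \cite{Illusie}; see also Bhatt and de Jong \cite{BdJ}. Lemma
\ref{graded} is a case of the d\'ecalage formula of Quillen and Illusie.
The passage from a coherent functor to a module over an endomorphism ring is
Auslander's technique \cite{Auslander}. For a coherent sheaf flat over the
base, (B) is classical \cite{Mumford}; see Jaffe \cite{Jaffe} and Hall
\cite{Hall} for the point of view of coherent functors.

Later work on mapping stacks, such as \cite{TV}, \cite{HLP} and \cite{HR},
concerns algebraic targets and rests on the representability theorems of Artin
and Lurie \cite{Lurie}; the target $Perf$ is treated in \cite{Simpson}(v). We
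know of no later treatment of coefficients which are only very presentable.
Our proof uses no representability criterion for higher stacks. Apart from
standard cohomology and obstruction theory, it relies on the general stability
properties stated in \S\S 2.2 and 2.3 and on the two classical moduli problems
of \ref{classical}. No result of \cite{Simpson}(iv) is assumed.

\medskip

Definitions are collected in \S 2. Questions (A), (B) and (C) occupy \S 3,
\S 4 and \S 5 respectively, and the three answers are put together in \S 6.

\section{Coefficients and domains}

\subsection{Conventions}

Fix a field $k$ of characteristic zero. Schemes are noetherian over $k$, and the
topology is the \'etale topology. A {\em stack} is a simplicial presheaf up to
local weak equivalence \cite{Jardine}, and an {\em $n$-stack} is an
$n$-truncated one. All limits and colimits of stacks are homotopy limits and
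colimits. A morphism is {\em $c$-connected} if the homotopy sheaves of its
fibers are trivial in degrees $\leq c$.

For $T\to X\to Y$, the stack of sections $\uG(X/Y,T)$ sends $Y'\to Y$ to the
space of $X$-morphisms $X_{Y'}\to T$. For an abelian sheaf $L$ on the big site
of $X$, let $H^i(X/Y,L)$ be the sheaf associated to $Y'\mapsto H^i(X_{Y'},L)$.

If $T\to W$ is truncated and $1$-connected, its homotopy sheaves are abelian
sheaves $L_i$ on $W$. Its Postnikov tower relative to $W$ starts at
$\tau_{\leq 1}T=W$ and satisfies
\begin{equation}\label{postnikov}
\tau_{\leq i}T=\tau_{\leq i-1}T\times_{K(L_i,i+1)}W\qquad (i\geq 2).
\end{equation}

\subsection{Vector sheaves}

A finitely generated $A$-module $M$ defines the {\em vector scheme}
$\Spec\Sym M$, with points $B\mapsto\Hom_A(M,B)$. A {\em vector sheaf} on
$\Spec A$ is a cokernel of a linear map of vector schemes. It is therefore
presented by a map $M_0\to M_1$ of finitely generated modules, and its value on
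an $A$-algebra $B$ is the case $M'=B$ of the functor of $A$-modules
\begin{equation}\label{presentation}
V(M'):=\coker\big(\Hom_A(M_1,M')\to\Hom_A(M_0,M')\big).
\end{equation}
On a general scheme, vector sheaves are those locally of this form. For example,
a coherent sheaf $Q$ gives by pullback a vector sheaf $Q\otimes\Oo$.

The functor (\ref{presentation}) commutes with direct sums and with tensoring by
flat modules. Hence the restriction of a vector sheaf to the small site of any
scheme is coherent, this restriction commutes with flat pullback, and there is
no higher cohomology on affine schemes.

\begin{parag}\label{vs}
We use two basic facts (\cite{Hirschowitz}, \cite{Simpson}(i), (ii)).
Additive morphisms between vector sheaves are $\Oo$-linear. Among abelian
sheaves, vector sheaves are closed under kernels, cokernels and extensions.
\end{parag}

\subsection{The realms}

\begin{parag}\label{geom}
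Geometric stacks over a scheme $Z$ are defined inductively, and for us they are
always of finite type. A geometric $0$-stack is an algebraic space. An $n$-stack
$W$ is geometric if there is a surjection $U\to W$ from a scheme of finite type
over $Z$ whose pullback to any scheme $Y\to W$ is a geometric $(n-1)$-stack,
smooth over $Y$. Smoothness means that such a surjection onto that pullback can
be chosen with source smooth over $Y$. A morphism is geometric if its pullbacks
to schemes are.

The notion does not depend on $n$, is local on the base, and is stable under
base change, composition and fiber products. A morphism between geometric stacks
is geometric. See \cite{Simpson}(iii), Lemma 1.2 and \S 2.
\end{parag}

\begin{parag}\label{vp}
The class $\re{VP}(Z)$ of {\em very presentable} stacks over $Z$ is defined in
\cite{Simpson}(ii) by conditions on the homotopy sheaves. Call a morphism very
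presentable if its pullbacks to schemes are. We need only the following
properties.
\newline
(a) The class is compatible with base change and local on $Z$.
\newline
(b) It is closed under fiber products. If $W'\to W$ is a very presentable
morphism and $W\in\re{VP}(Z)$, then $W'\in\re{VP}(Z)$
(\cite{Simpson}(ii), Corollaries 10.6 and 10.9).
\newline
(c) By definition it contains the truncated $1$-connected stacks whose homotopy
sheaves are vector sheaves.
\newline
(d) It contains the algebraic $1$-stacks of finite type with affine diagonal.
Indeed these are presentable (\cite{Simpson}(iii), Proposition 5.1) and have
affine automorphism groups.

{\em Caution:} the theory of \cite{Simpson}(ii) is written for uncountable $k$,
and is used in \cite{Simpson}(iv) for every $k$ of characteristic zero. We adopt
the same convention. Our own arguments do not involve the cardinality of $k$, and
(a)--(d) are not used for the geometricity statements.
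\end{parag}

\begin{parag}\label{realms}
Let $\re{VG}(Z)$ consist of the geometric objects of $\re{VP}(Z)$. A stack is in
$\re{VP}^{\rm loc}(Z)$ (resp.\ $\re{VG}^{\rm loc}(Z)$) if it is covered by open
substacks in $\re{VP}(Z)$ (resp.\ $\re{VG}(Z)$).

An $n$-stack $T\to Z$ is in $\re{FV}(Z)$ if it is $0$-connected and, locally on
$Z$ where a basepoint exists, $\pi_1$ is a flat closed subgroup scheme $G$ of
some $GL_a$ and $\pi_i$ is a vector sheaf for $i\geq 2$. By Cartier's theorem $G$
is smooth. The subclass $\re{FG}$ consists of the geometric $T$, and $\re{FL}$ of
those whose higher $\pi_i$ are vector bundles. We have $\re{FL}\subset\re{FG}$,
because Eilenberg--MacLane stacks of smooth group schemes are geometric
(\cite{Simpson}(iii), \S 2). Requiring $G$ to be trivial gives
$\re{AL}\subset\re{AG}\subset\re{AV}$.
\end{parag}

\subsection{Formal groupoids of smooth type}

A {\em formal groupoid of smooth type} consists of a scheme $X$ of objects and a
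formal scheme $N$ of arrows. Via the source map, $N$ is required to be locally on
$X$ the completion of an affine space along its zero section, this being the unit
section. Write $\Omega$ for the conormal bundle of the units, $\Ff$ for the
associated stack, and $(X,\Ff)$ for the whole object. These are the formal
categories of smooth type of \cite{Simpson}(iv), which are automatically
groupoids \cite{Illusie}.

A morphism $(X,\Ff)\to(S,\Ee)$ is {\em of smooth type} if $X\to S$ is flat and
the induced map on the normal bundles of the units is surjective. It is
{\em projective} if $X\to S$ is. A scheme is regarded as a formal groupoid having
only identity arrows.

\begin{lemma}\label{basechange}
If $(X,\Ff)\to(S,\Ee)$ is projective of smooth type and $Z\to S$ is a morphism of
schemes, then $(X\times_SZ,\Ff\times_\Ee Z)$ is a formal groupoid of smooth type,
projective and of smooth type over $Z$.
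\end{lemma}
\pf
The case $Z=S$ implies the others. Let $N_S$ be the arrows of $\Ee$. The map
$N\to N_S\times_SX$, formed using sources, is locally a map of completed affine
spaces over $X$ with surjective differential. By the formal implicit function
theorem it is locally a coordinate projection. So the preimage $N'$ of the units
of $\Ee$ is locally a completed affine space over $X$. Moreover arrows of $\Ee$
lift locally to arrows of $\Ff$ with prescribed source. This last fact says that
$X\to\Ff\times_\Ee S$ is surjective, and the groupoid of this surjection is
$(X,N')$.
\eop

\section{Reduction to finite order}

\subsection{The filtration of the nerve}

\begin{hypothesis}\label{local}
Let $Z=\Spec A$ and let $(X,\Ff)\to Z$ be projective of smooth type, with
$\Omega$ of rank $\leq r$. Let $T\in\re{FV}(Z)$ be an $n$-stack with a basepoint,
so that $\tau_{\leq 1}T=BG$. Assume that $G$ is a closed subgroup of $GL_a$ over
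$Z$, and that each $V_i=\pi_i(T)$, $i\geq 2$, has a presentation
(\ref{presentation}).
\end{hypothesis}

Let $N_m=N\times_X\cdots\times_XN$ ($m$ factors, $N_0=X$) be the terms of the
nerve, $I_m$ the ideal of the units $X\subset N_m$, and $N_m^{(j)}$ the subscheme
defined by $I_m^{j+1}$. The first vertex map makes $N_m^{(j)}$ finite locally
free over $X$, so it is {\em flat and projective over $Z$}.

The simplicial operators preserve the units. Thus $N^{(j)}_\cdot$ is a simplicial
scheme, all of whose terms have the same small \'etale site as $X$. Let
$\Ff^{(j)}$ be its realization. Since $N_m$ is the union of the $N_m^{(j)}$ as a
sheaf, $\Ff$ is the colimit of the $\Ff^{(j)}$. For $j\geq 1$ we have square-zero
extensions
\begin{equation}\label{squarezero}
0\to \gr^j\to\Oo_{N^{(j)}_\cdot}\to\Oo_{N^{(j-1)}_\cdot}\to 0,
\qquad \gr^j:=I_\cdot^j/I_\cdot^{j+1}.
\end{equation}
The kernel is a cosimplicial $\Oo_X$-module.

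\begin{lemma}\label{graded}
For $j>r$ and any $\Oo_X$-module $\Ll$, the complex associated to
$\Ll\otimes_{\Oo_X}\gr^j$ is acyclic.
\end{lemma}
\pf
In cosimplicial degree $m$, the module $\gr^1$ is isomorphic to
$\Omega^{\oplus m}$. Counting ranks in the Dold--Kan decomposition shows that its
normalized complex is $\Omega[-1]$. Also $\gr^j=\Sym^j(\gr^1)$.

By Eilenberg--Zilber, the shuffle map is a homotopy equivalence between the
normalized complex of $(\gr^1)^{\otimes j}$ and $(\Omega[-1])^{\otimes j}$, and
it is equivariant for the symmetric group. Tensor with $\Ll$ and take
coinvariants, an exact operation in characteristic zero. By the sign rule,
$\Ll\otimes\gr^j$ is quasi-isomorphic to $\Ll\otimes\bigwedge^j\Omega[-j]$, which
is zero.
\eop

\subsection{Stabilization}

Let $J$ be the category of the ordered sets $[0],\ldots,[n+1]$ and injective
increasing maps. Its nerve is a finite simplicial set, so limits over $J$ are
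built from finitely many fiber products.

\begin{theorem}\label{finite}
Under Hypothesis \ref{local}, restriction gives an equivalence
$$
\uHom(\Ff/Z,T)\stackrel{\cong}{\longrightarrow}
\lim_{[m]\in J}\uHom(N_m^{(r)}/Z,T).
$$
\end{theorem}
\pf
The totalization of a cosimplicial $n$-truncated space is its limit over $J$, so
the right side is $\uHom(\Ff^{(r)}/Z,T)$. The left side is the limit of the
$\uHom(\Ff^{(j)}/Z,T)$. The hypothesis is stable under affine base change.
It therefore suffices to show, for $j>r$, that
$$
Hom_Z(\Ff^{(j)},T)\rightarrow Hom_Z(\Ff^{(j-1)},T)
$$
is an equivalence of spaces.

First take $T=BG$. The two sides are the groupoids of $G$-torsors on the
simplicial schemes $N^{(j)}_\cdot$ and $N^{(j-1)}_\cdot$. As $G$ is smooth,
$G(\Oo_{N^{(j)}_\cdot})\to G(\Oo_{N^{(j-1)}_\cdot})$ is a surjection of sheaves
on their common \'etale site, with kernel $Lie(G)\otimes\gr^j$. The lifts of a
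given torsor $P$ thus form a gerbe with abelian band $ad(P|_X)\otimes\gr^j$
\cite{Giraud}. By Lemma \ref{graded} this band has vanishing $H^0$, $H^1$ and
$H^2$, so the groupoid of lifts is contractible.

For general $T$ it remains to compare the fibers over a morphism
$\eta:\Ff^{(j)}\to BG$. These are the spaces of sections of
$\eta^*T:=T\times_{BG}\Ff^{(j)}$ over $\Ff^{(j)}$ and over $\Ff^{(j-1)}$. By
(\ref{postnikov}) it is enough to prove, for each homotopy sheaf $L$ of
$\eta^*T\to\Ff^{(j)}$, that
\begin{equation}\label{abelianstep}
{\bf R}\Gamma(\Ff^{(j)},L)\rightarrow{\bf R}\Gamma(\Ff^{(j-1)},L)
\end{equation}
is a quasi-isomorphism.

Since $\eta$ is locally trivial, $L$ is locally the pullback of some $V_i$, and
the transition maps are linear by \ref{vs}. For $h=j-1,j$ let $\Ll^{(h)}_m$ be
the restriction of $L$ to the small site of $N^{(h)}_m$. This scheme is flat over
$A$, so $\Ll^{(h)}_m$ is locally $V_i(A)\otimes_A\Oo$. Consequently these
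coherent sheaves are pullbacks of one another along the simplicial operators and
the inclusions. In particular they are all pulled back from
$\Ll:=\Ll_0^{(j)}$ by the first vertex maps.

In each degree (\ref{squarezero}) is locally split over $\Oo_X$, so we obtain an
exact sequence
$$
0\to\Ll\otimes_{\Oo_X}\gr^j\to\Ll^{(j)}_\cdot\to\Ll^{(j-1)}_\cdot\to 0 .
$$
The cosimplicial structure on the kernel is the one in Lemma \ref{graded}.
Indeed $I_\cdot$ kills $\gr^j$, so only the restriction of $\Ll^{(j)}_\cdot$ to
the constant simplicial subscheme $X$ enters, and that restriction is constant
with value $\Ll$. The kernel is therefore acyclic. Taking hypercohomology on $X$
gives (\ref{abelianstep}).
\eop

\section{Cohomology of a flat projective scheme}

In this section $X\to Y=\Spec A$ is flat and projective. Fix a covering
$\mathcal U$ of $X$ by $d+1$ affine open sets.

\subsection{Degree $1$}

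\begin{parag}\label{classical}
The following are classical; see \cite{Artin} and the chapters ``Quot and Hilbert
Spaces'' and ``Moduli Stacks'' of \cite{Stacks}.
\newline
(a) The stack $\uHom(X/Y,BGL_a)$ of vector bundles of rank $a$ is algebraic,
locally of finite type, with affine diagonal.
\newline
(b) If $W\to X$ is a separated algebraic space of finite type, then $\uG(X/Y,W)$
is a separated algebraic space locally of finite type over $Y$.
\end{parag}

\begin{proposition}\label{degreeone}
If $G\subset GL_a$ is a flat closed subgroup scheme over $Y$, then
$\uHom(X/Y,BG)$ is algebraic, locally of finite type, with affine diagonal.
\end{proposition}
\pf
Consider the map to $\uHom(X/Y,BGL_a)$. Its fiber over a $GL_a$-torsor $P$ on
$X_{Y'}$ is $\uG(X_{Y'}/Y',P/G)$. The quotient $P/G$ is an algebraic space of
finite type over $X_{Y'}$, separated because $G$ is closed. By (b) the map is
representable and locally of finite type, and its diagonal is a closed immersion.
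Now apply (a).
\eop

This is a special case of \cite{HR}, Theorem 1.2.

\subsection{Twisted vector sheaves}

Let $V$ be a vector sheaf on $Y$ with a presentation (\ref{presentation}). A
{\em twisted form} of $V$ is an abelian sheaf $L$ on the big site of $X$ which is
locally on $X$ isomorphic to the pullback of $V$. By \ref{vs} it is canonically
an $\Oo$-module.

\begin{theorem}\label{twisted}
If $L$ is a twisted form of $V$, there is a bounded above complex of vector
schemes over $Y$ whose value on any noetherian $A$-algebra $B$ computes
$H^*(X_B,L)$, naturally in $B$. In particular the $H^i(X/Y,L)$ are vector
sheaves. They vanish for $i>d$.
\end{theorem}
\pf
Put
$$
M_2:=\coker(M_0\to M_1),\qquad M:=M_0\oplus M_1\oplus M_2,\qquad
\Lambda:=\End_A(M).
$$
The ring $\Lambda$ is finite over $A$, hence noetherian. The vector scheme
$P:B\mapsto\Hom_A(M,B)$ is a right $\Lambda$-module, and $V(M)$ is a left
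$\Lambda$-module.

For every $A$-module $M'$ the sequence
$$
0\to\Hom(M_2,M')\to\Hom(M_1,M')\to\Hom(M_0,M')\to V(M')\to 0
$$
is exact. Each $M_i$ is a summand of $M$. So for $M'=M$ the sequence is a
projective resolution of $V(M)$ over $\Lambda$, and
$P(B)\otimes_\Lambda\Hom(M_i,M)=\Hom(M_i,B)$. Comparing with the sequence for
$M'=B$, we find that $\varphi\otimes v\mapsto V(\varphi)v$ is a
quasi-isomorphism
\begin{equation}\label{untwisted}
P(B)\otimes^{\bf L}_\Lambda V(M)\stackrel{\cong}{\longrightarrow}V(B).
\end{equation}

To twist this formula, let $\Hh$ be the sheaf of left $\Lambda$-modules
$$
U\mapsto \Hom_\Oo(P_U,L_U)
$$
on the small \'etale site of $X$. Suppose $U=\Spec A'$ and $L_U\cong V_U$. By
Yoneda, a map of sheaves of sets $P_U\to V_U$ is an element of
$\bigoplus_q V(\Sym^qM\otimes_AA')$, and it is linear exactly when it lies in the
summand $q=1$. Since $A'$ is flat over $A$, we get $\Hh(U)=V(M)\otimes_AA'$. Thus
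$\Hh$ is a coherent sheaf on $X$.

For any affine open $U\subset X$, evaluation gives a map
\begin{equation}\label{evaluation}
P(B)\otimes^{\bf L}_\Lambda\Hh(U)\rightarrow L(U_B).
\end{equation}
Both sides commute with \'etale base change in $U$. On an affine \'etale covering
$\Spec A'\to U$ which trivializes $L$, the map is (\ref{untwisted}) tensored with
the flat $A$-module $A'$. By faithful flatness (\ref{evaluation}) is a
quasi-isomorphism.

The alternating \v Cech complex $\check C(\mathcal U,\Hh)$ is a bounded complex
of $\Lambda$-modules. Its cohomology $H^*(X,\Hh)$ is finitely generated over $A$,
hence over $\Lambda$. So it receives a quasi-isomorphism from a bounded above
complex $C$ of finite free $\Lambda$-modules. By (\ref{evaluation}) the natural
map
$$
P(B)\otimes_\Lambda C\rightarrow\check C(\mathcal U_B,L)
$$
is a quasi-isomorphism. The target lies in degrees $\leq d$ and computes
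$H^*(X_B,L)$, because $L$ is coherent on the small site of $X_B$. The terms of
$P\otimes_\Lambda C$ are finite sums of copies of $P$, so this is the required
complex.
\eop

\begin{corollary}\label{vpsections}
Let $T\to X$ be truncated and $1$-connected, and suppose that its homotopy
sheaves $L_i$ are twisted forms of vector sheaves on $Y$. Then $\uG(X/Y,T)$ is
very presentable.
\end{corollary}
\pf
By Theorem \ref{twisted}, the stack $\uG(X/Y,K(L_i,i+1+d))$ is $1$-connected and
its homotopy sheaves are vector sheaves. So it is very presentable, and the same
holds for its $d$-fold loop stack $D_i:=\uG(X/Y,K(L_i,i+1))$. Taking sections in
(\ref{postnikov}) gives
\begin{equation}\label{tower}
\uG(X/Y,\tau_{\leq i}T)=\uG(X/Y,\tau_{\leq i-1}T)\times_{D_i}Y,
\end{equation}
and we conclude by induction on $i$.
\eop

\section{Geometric stacks of sections}

We now prove the analogue of Corollary \ref{vpsections} for geometric stacks. The
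intermediate stacks in the argument will not be truncated, so we first
reformulate geometricity in a way that does not require truncation. The following
notion is a variant of the one in \cite{Simpson}(iv), \S 7.3.

\subsection{Almost-geometric morphisms}

Call a morphism of stacks $W\to W'$ {\em formally smooth} if, for every
square-zero thickening $Y_0\subset Y$ of affine schemes, every point of
$W(Y_0)\times_{W'(Y_0)}W'(Y)$ lifts to $W$ after an \'etale covering of $Y$. This
property is stable under base change and composition. For a morphism of schemes
of finite type it is equivalent to smoothness, since the local lifts form a
torsor under a coherent sheaf on the affine scheme $Y_0$.

\begin{definition}
A {\em chart} for a stack $W$ over an affine scheme $Y$ is a formally smooth
surjection $U\to W$ from an affine scheme of finite type over $Y$. A morphism $f$
is {\em of class $0$} if all its pullbacks to affine schemes have charts. For
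$m\geq1$ it is {\em of class $m$} if it is of class $0$ and its diagonal
$\Delta_f$ is of class $m-1$. It is {\em almost geometric} if it is of class $m$
for all $m$.
\end{definition}

Being of class $m$ is stable under base change. It can be tested on the pullbacks
to affine schemes, and even after \'etale coverings of these.

\begin{lemma}\label{formal}
(a) Morphisms of class $m$ are closed under composition.
\newline
(b) If $g$ and $gf$ are almost geometric, then so is $f$.
\newline
(c) A $0$-connected morphism is formally smooth. An $(m+1)$-connected morphism is
of class $m$.
\newline
(d) A truncated morphism is geometric if and only if it is almost geometric.
\end{lemma}
\pf
(a) Let $W\to W'\to Y$ be of class $0$, with $Y$ affine. If $U'\to W'$ is a
chart, then a chart of $W\times_{W'}U'$ is a chart of $W$. For $m\geq 1$ use
induction: $\Delta_{gf}$ is the composite of $\Delta_f$ with a base change of
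$\Delta_g$.

(b) Factoring $f$ through its graph writes it as the composite of a base change
of $\Delta_g$ and a base change of $gf$.

(c) Let $W\to Y$ be $0$-connected. Locally it has a section, and any given
section over $Y_0$ is locally homotopic to the restriction of that one. This is
formal smoothness. If $W\to Y$ is $1$-connected, a section $Y\to W$ is
$0$-connected, hence is a chart. So $1$-connected morphisms are of class $0$.
Passing to the diagonal lowers connectivity by one, and the claim follows.

(d) A smooth geometric morphism is formally smooth. Indeed its pullback to $Y$
receives a surjection from a smooth $Y$-scheme, to which a section over $Y_0$
lifts locally and then extends. Hence geometric morphisms are of class $0$. Their
diagonals are again geometric, so they are almost geometric.

For the converse, some iterated diagonal of a truncated morphism is an
equivalence. By descending induction it suffices to show that $W\to Y$ is
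geometric if it has a chart $U\to W$ and its diagonal is geometric. For
$Y'\to W$, the map $U\times_WY'\to U\times_YY'$ is a base change of the diagonal,
so $U\times_WY'$ is geometric over $Y'$. Let $U'$ be a scheme of finite type with
a smooth surjection onto it. Then $U'\to Y'$ is a composite of two formally
smooth morphisms, hence is smooth. So $U\to W$ is a surjection as required in
\ref{geom}.
\eop

\subsection{Linear stacks}

Let $C$ be a bounded above complex of finite projective $A$-modules, and let
$z\in C^1$ be a cocycle. For an $A$-algebra $B$, let $D(C,z)(B)$ be the space of
paths from $0$ to $z$ in the Dold--Puppe space of $\tau_{\leq0}(C[1]\otimes_AB)$.
Its points are represented by the $c\in C^0\otimes B$ with $dc=z$. Up to signs,
the space of paths from $c$ to $c'$ is $D(C[-1]\otimes B,c'-c)(B)$.

\begin{lemma}\label{linear}
The stack $D(C,z)$ is almost geometric over $\Spec A$.
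\end{lemma}
\pf
The affine scheme $U=\{c\in C^0:dc=z\}$ surjects onto $D(C,z)$. To check formal
smoothness, suppose given $c\in U(B)$, $c_0\in U(B/I)$ and a path joining them
over $B/I$. The path is represented by $h_0\in C^{-1}\otimes B/I$ with
$c_0\equiv c+dh_0$. If $h$ lifts $h_0$, then $c+dh$ and the path $h$ solve the
lifting problem. Thus $U$ is a chart. The pullbacks of the diagonal to affine
schemes are again of the form $D(C',z')$, so induction on $m$ shows that all
these stacks are of class $m$.
\eop

\begin{parag}\label{derived}
Let $X$ be a scheme with an ample line bundle and $Q$ a coherent sheaf on $X$.
Choose a left resolution $E\to Q$ by vector bundles, and let
$Q^{\bf L}:=E\otimes\Oo$ be the resulting complex on the big site. Its cohomology
sheaves are the vector sheaves $\Tor_i(Q,\Oo)$. As vector sheaves are acyclic on
affine schemes, $Q^{\bf L}$ is the homotopy limit of its canonical truncations,
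and its derived sections on an affine $W\to X$ are $(E\otimes\Oo)(W)$. Write
$K(Q^{\bf L},p)$ for the Dold--Puppe stack of $Q^{\bf L}[p]$.

For $p\geq2$, a {\em $(Q,p)$-torsor} is the stack $R\to X$ of null-homotopies of
a section of $K(Q^{\bf L},p+1)$. On an affine $W$ that section is null-homotopic.
So $R(W)$ is $(p-1)$-connected, with $\pi_{p+i}R(W)=\Tor_i(Q,\Oo)(W)$, and
$R\to X$ is locally $D(E[p],0)$. In particular $R\to X$ is almost geometric.
\end{parag}

\begin{lemma}\label{linearsections}
If $X$ is flat and projective over $Y=\Spec A$ and $R$ is a $(Q,p)$-torsor, then
$\uG(X/Y,R)\to Y$ is almost geometric.
\end{lemma}
\pf
The total complex $\check C(\mathcal U,E)$ is a bounded above complex of flat
$A$-modules with finitely generated cohomology $H^*(X,Q)$. Choose a
quasi-isomorphism to it from a bounded above complex $C$ of finite free modules.
This remains a quasi-isomorphism after tensoring with any $B$, so $C\otimes B$
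computes ${\bf R}\Gamma(X_B,Q^{\bf L})$. The section defining $R$ is represented
by a cocycle $z\in C^{p+1}$, and $\uG(X/Y,R)=D(C[p],z)$.
\eop

\subsection{A modified Postnikov tower}

\begin{definition}
A stack $T$ over a scheme $X$ is {\em admissible} if $T\to X$ is almost
geometric, the space $T(W)$ is simply connected for every affine $W\to X$, and for
$i\geq2$ the functor $W\mapsto\pi_iT(W)$ on affine schemes is a vector sheaf.
\end{definition}

The torsors of \ref{derived} are admissible. So is any $1$-connected geometric
morphism $T\to X$ whose homotopy sheaves are vector sheaves, by (\ref{postnikov})
and acyclicity on affine schemes.

Call a vector sheaf on $X$ {\em negligible} if its restriction to the small site
of $X$ is zero. It then vanishes on all flat $X$-schemes. The sheaves
$\Tor_i(Q,\Oo)$, $i\geq1$, are examples.

\begin{lemma}\label{negligible}
If $T\to X$ is formally smooth and almost geometric and $V$ is negligible, then
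$H^i(T,V)=0$ for all $i$.
\end{lemma}
\pf
We use induction on $i$, for all such $T$ at once. Let $U\to T$ be the disjoint
union of charts over a finite affine covering of $X$. Then $U$ is smooth over $X$.
By Lemma \ref{formal}(b) the map $U\to T$ is almost geometric. Hence the terms
$U_s=U\times_T\cdots\times_TU$ of its nerve are formally smooth and almost
geometric over $X$. Consider the descent spectral sequence
$$
E_1^{s,t}=H^t(U_s,V)\Rightarrow H^{s+t}(T,V)
$$
in total degree $i$. The term with $s=0$ vanishes, since $V$ is zero on the small
site of $U_0=U$. The others have $t<i$ and vanish by induction.
\eop

\begin{proposition}\label{step}
Suppose $X$ has an ample line bundle, and let $T\to X$ be admissible and
$(p-1)$-connected, $p\geq2$. Let $Q$ be the restriction of $V:=\pi_p(T)$ to the
small site of $X$. Then:
\newline
(a) the natural map $Q\otimes\Oo\to V$ is an isomorphism;
\newline
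(b) there is an $X$-morphism $T\to R$ to a $(Q,p)$-torsor such that, for every
scheme $X'\to R$, the stack $T\times_RX'$ is admissible and $p$-connected over
$X'$.
\end{proposition}
\pf
The cone of $Q^{\bf L}\to V$ has negligible cohomology sheaves and is the limit of
its truncations. The morphism $T\to X$ is formally smooth by Lemma
\ref{formal}(c). By Lemma \ref{negligible} the cone has no hypercohomology on $T$
or on $X$. Therefore
$$
K(Q^{\bf L},p+1)\rightarrow K(V,p+1)
$$
induces equivalences on the spaces of $X$-morphisms out of $X$ and out of $T$.

By (\ref{postnikov}), $\tau_{\leq p}T$ is the stack of null-homotopies of a
section $\alpha$ of $K(V,p+1)$. Lift $\alpha$ to $K(Q^{\bf L},p+1)$, and let $R$
be the corresponding torsor. The tautological null-homotopy of $\alpha$ over $T$
lifts as well. This gives a factorization
$$
T\rightarrow R\rightarrow\tau_{\leq p}T
$$
of the truncation map. On $\pi_p$ it factors the identity as
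$V\to Q\otimes\Oo\to V$. So the kernel of $Q\otimes\Oo\to V$ is a direct summand
of $Q\otimes\Oo$, and it is negligible. Now $Q\otimes\Oo$ is generated as an
$\Oo$-module by sections over open subsets of $X$, and these project to zero in a
negligible summand. The kernel is therefore zero. This proves (a), and shows that
$T\to R$ is an isomorphism on $\pi_p$.

Let $T':=T\times_RX'$. It is almost geometric over $X'$ by Lemma
\ref{formal}(b). For affine $W\to X'$, the long exact sequence of
$T'(W)\to T(W)\to R(W)$ shows that $T'(W)$ is $(p-1)$-connected. It also presents
$\pi_iT'(W)$, naturally in $W$, as an extension of $\ker(\pi_iT\to\pi_iR)(W)$ by
$\coker(\pi_{i+1}T\to\pi_{i+1}R)(W)$. Taking sections on affine schemes is exact
on vector sheaves, so by the five lemma $W\mapsto\pi_iT'(W)$ agrees with its
sheafification. It is a vector sheaf by \ref{vs}. Thus $T'$ is admissible.

Finally, $\pi_p(T')$ is the pullback to $X'$ of
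$$
V':=\coker\big(\pi_{p+1}T\to\pi_{p+1}R=\Tor_1(Q,\Oo)\big),
$$
a negligible vector sheaf on $X$. To see that $V'=0$, take for $X'$ an affine open
subset of $X$ with a section of $R$. Part (a), applied to the admissible stack
$T'$, says that $V'|_{X'}$ is the pullback of its restriction to the small site,
which is zero. So $V'=0$, and $T'$ is $p$-connected for every $X'\to R$.
\eop

\begin{theorem}\label{geomsections}
Let $X\to Y=\Spec A$ be flat and projective. If $T\to X$ is admissible, then
$\uG(X/Y,T)\to Y$ is almost geometric. If $T\to X$ is also truncated, then
$\uG(X/Y,T)$ is geometric.
\end{theorem}
\pf
Fix $m$ and $d$. We prove the following by descending induction on $p\geq2$:
whenever $X$ is covered by $d+1$ affine open sets and $T$ is admissible and
$(p-1)$-connected, $\uG(X/Y,T)\to Y$ is of class $m$.

By Zariski descent, $\uG(X/Y,T)(B)$ is a limit of $(p-1)$-connected spaces over
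the poset of nonempty subsets of $\{0,\ldots,d\}$. This poset has dimension $d$,
so the limit is $(p-1-d)$-connected. For $p\geq m+d+2$ the claim follows from
Lemma \ref{formal}(c).

For smaller $p$, choose $T\to R$ as in Proposition \ref{step} and consider
$$
\uG(X/Y,T)\rightarrow\uG(X/Y,R)\rightarrow Y .
$$
The second arrow is of class $m$ by Lemma \ref{linearsections}. The pullback of
the first to an affine scheme $Y'$ is $\uG(X_{Y'}/Y',\,T\times_RX_{Y'})$. Here
$X_{Y'}$ is still covered by $d+1$ affine open sets, and the coefficient stack is
admissible and $p$-connected. So the first arrow is of class $m$ by induction,
and hence so is the composite.

If $T$ is truncated then so is its stack of sections, and Lemma \ref{formal}(d)
applies.
\eop

\section{Presentability and geometricity results}

\subsection{The main theorem}

\begin{hypothesis}\label{situation}
Let $(X,\Ff)\to(S,\Ee)$ be a projective morphism of smooth type between formal
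groupoids of smooth type.
\end{hypothesis}

\begin{theorem}\label{main}
Under Hypothesis \ref{situation}, let $Z\to\Ee$ be a morphism from a scheme and
let $T\in\re{FV}(Z)$. Put
$$
\Mm:=\uHom(\Ff\times_\Ee Z/Z,\,T),\qquad
\Mm_1:=\uHom(\Ff\times_\Ee Z/Z,\,\tau_{\leq1}T).
$$
(1) $\Mm_1$ is an algebraic stack, locally of finite type over $Z$, with affine
diagonal.
\newline
(2) The morphism $\Mm\to\Mm_1$ is very presentable.
\newline
(3) If $T$ is geometric, then $\Mm\to\Mm_1$ is geometric.
\end{theorem}
\pf
All three assertions are local on $Z$. We may therefore assume that $Z\to\Ee$
lifts to $S$, and then, by Lemma \ref{basechange}, that $\Ff\times_\Ee Z$ and $T$
satisfy Hypothesis \ref{local}. Apply Theorem \ref{finite} to $T$ and to $BG$.
It gives a finite diagram of flat projective $Z$-schemes $X_m:=N^{(r)}_m$ such
that $\Mm\to\Mm_1$ is the limit of the morphisms
$$
\uHom(X_m/Z,T)\rightarrow\uHom(X_m/Z,BG).
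$$
Algebraic stacks locally of finite type with affine diagonal are closed under
fiber products, so (1) follows from Proposition \ref{degreeone}.

Let $Y\to\Mm_1$ be a morphism from an affine scheme. It gives compatible maps
$X_{m,Y}\to BG$. Setting $T_m:=T\times_{BG}X_{m,Y}$, we have
$$
\Mm\times_{\Mm_1}Y=\lim_{[m]\in J}\uG(X_{m,Y}/Y,\,T_m).
$$
Each $T_m\to X_{m,Y}$ is truncated and $1$-connected. Its homotopy sheaves are
twisted forms of the $V_i|_Y$, because $G$-torsors are locally trivial. By
Corollary \ref{vpsections} every term of the limit is very presentable, and (2)
follows.

If $T$ is geometric, then $T\to BG$ is a geometric morphism. So each $T_m$ is
geometric over $X_{m,Y}$, hence admissible. By Theorem \ref{geomsections} every
term of the limit is geometric, and (3) follows.
\eop

\subsection{The statements for shapes}

For realms $\re R$ and $\re A$, one says that the $\re R$-shape of $\Ff/\Ee$
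{\em takes values in} $\re A$ if $\uHom(\Ff\times_\Ee Z/Z,T)$ lies in $\re A(Z)$
for all $Z\to\Ee$ and all $T\in\re R(Z)$. Since realms are full saturated
substacks, this is what it means for the shape to be a morphism
$\Ee\to\uHom(\re R,\re A)$.

\begin{corollary}\label{shapes}
Under Hypothesis \ref{situation}, the shape of $\Ff/\Ee$ takes values as follows:
$$
\begin{array}{lll}
\re{AV}\to\re{VP},\qquad & \re{AG}\to\re{VG},\qquad & \re{AL}\to\re{VG},\\[4pt]
\re{FV}\to\re{VP}^{\rm loc},\qquad & \re{FG}\to\re{VG}^{\rm loc},\qquad &
\re{FL}\to\re{VG}^{\rm loc}.
\end{array}
$$
\end{corollary}
\pf
In the first row $\tau_{\leq1}T=Z$, so $\Mm_1=Z$ and the assertions are (2) and
(3) of Theorem \ref{main}.

For the second row, cover $\Mm_1$ by quasi-compact open substacks. By (1) these
are of finite type with affine diagonal, so they lie in $\re{VG}(Z)$. Their
preimages form an open covering of $\Mm$. The preimages are very presentable by
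(2) and \ref{vp}(b). If $T$ is geometric, they are geometric by (3).

In both rows the third column is a special case of the second.
\eop

\subsection{Constant coefficients}

\begin{corollary}
Under Hypothesis \ref{situation}, let $T$ be a connected $n$-stack over $k$, with
$\pi_1$ an affine algebraic group and $\pi_i$ a finite dimensional vector space
for $i\geq2$. Then $\uHom(\Ff/\Ee,T)\to\Ee$ is relatively locally geometric and
very presentable: its pullback to any scheme $Z$ lies in $\re{VG}^{\rm loc}(Z)$.
\end{corollary}
\pf
Affine algebraic groups are linear, so $T\times Z\in\re{FL}(Z)$.
\eop

\begin{remark}
For this corollary, and for the realms $\re{FL}$ and $\re{AL}$ in general, \S 5.3
can be skipped. The $L_i$ are then vector bundles, so the stacks $D_i$ in
(\ref{tower}) have the form $D(C,0)$ and are geometric by Lemmas \ref{linear} and
\ref{formal}(d). The same induction that proves Corollary \ref{vpsections} then
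gives geometricity.
\end{remark}

\end{document}
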